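\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title{DETERMINISM AND THE PLANCK CONSTANT OF A PROBE.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proposal that uncertainty arises from coarse probes acting on a
deterministic target is examined for arbitrary nonlinear Hamiltonian
interactions. A sharp uncertainty relation is proved for guaranteed error bars.
If the probes are known within phase-space cells of areas $h_1,\dots,h_n$, a
position error $\varepsilon$ and a momentum error or disturbance $\eta$ must
satisfy $4\varepsilon\eta\ge\min_j h_j$. No finite-range correction appears: the
relation holds as soon as the range of the instrument exceeds its error bars.
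The exact constant of an arbitrary apparatus of unlimited range is then
identified with a symplectic capacity. Finally it is shown that no such relation
holds for root-mean-square errors, even with thermal probes. This decides, in
both senses, whether the known classical precision-disturbance relation extends
to all Hamiltonian measurements.
\end{abstract}

\newpage

\section{INTRODUCTION.}

Zecca~\cite{zecca} has argued that the motion of a particle is deterministic,
and that the uncertainty relations only express the coarseness of the probes
with which we observe it. He assigns the constant $h$ to electromagnetic probes
and a much smaller constant $H=7.95\times10^{-77}$~J~s to gravitational ones,
and asks whether the latter could be used to evade the limit set by the former.
His argument is qualitative. It does not exclude that a clever arrangement of
coarse probes might act as a fine one.

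Later work has made the idea precise for restricted interactions. Bartlett,
Rudolph and Spekkens~\cite{brs} postulate an uncertainty principle for
classical distributions and allow linear canonical maps. Fankhauser, Gonda and
De les Coves~\cite{fgd} derive a limit on knowledge from the dynamics, which
they take to be affine. Theurel~\cite{theurel} obtains a precision-disturbance
relation for a thermal probe in two models of the coupling, and leaves open
whether it extends to all models. Gromov's non-squeezing theorem~\cite{gromov}
does apply to nonlinear maps, and de Gosson~\cite{gosson} has read it as an
uncertainty principle. That reading concerns the spread of a state, rather than
the error of an instrument.

Here all Hamiltonian interactions are allowed. We find that coarse probes impose
a Heisenberg relation, with a sharp constant, on guaranteed errors
(Theorems~\ref{t1} and~\ref{t2}), and none on mean errors (Theorem~\ref{t3}).
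To our knowledge these results are new. The tools come from symplectic topology
and are credited where they are used.

\section{THE NEED FOR A GENERAL MODEL OF THE PROBES.}

We begin with the simplest measurement. A target $z=(x,p)$ is coupled for unit
time to a probe $(Q,P)$ by von Neumann's Hamiltonian $xP$. The final probe
position and the final target momentum are
\begin{equation}
Q_f=x+Q,\qquad p_f=p-P .
\label{vn}
\end{equation}
Suppose we know only that $|Q|\le\varepsilon$ and $|P|\le\eta$, a rectangle of
area $h=4\varepsilon\eta$. Then $Q_f$ gives $x$ within $\varepsilon$, and the
momentum is disturbed by at most $\eta$. The area of the probe's cell reappears
as the area of the error rectangle.

This example does not prove a limit. One probe could measure another, the result
could be fed back to correct it, and the final readings could be combined
nonlinearly. We therefore adopt the following model.

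\begin{enumerate}
\item The apparatus has any finite number $n\ge1$ of degrees of freedom. Its
initial state $b\in\R^{2n}$ is known only to lie in a compact \emph{ready set}
$B$. The initial state of the target lies in a \emph{range}
$\Omega\subset\R^2$.

\item Target and apparatus evolve by a canonical transformation $\Phi$, that is,
any smooth diffeomorphism of $\R^{2n+2}$ preserving the symplectic form
$\omega$. Sequences of interactions and feedback are included in $\Phi$.

\item In the final state we write $\omega=\sum_{i=0}^n dq_i\wedge d\xi_i$. The
observer receives the \emph{record} $q=(q_0,\dots,q_n)$ exactly. Thus one
variable of each conjugate pair is read, as in Ref.~\cite{fgd}. We regard
$q=q(z,b)$ as a function of the initial state.

\item An estimate $\hat z(q)=(\hat x,\hat p)$ is computed by any rule, continuous
or not.
\end{enumerate}

We say that the apparatus \emph{guarantees} the error region $K\subset\R^2$ on
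$\Omega$ if
\begin{equation}
z-\hat z(q(z,b))\in K\qquad\text{for all } z\in\Omega,\ b\in B .
\label{guar}
\end{equation}
Disturbance is a special case: take $q_0=p_f$, let $q_1,\dots,q_n$ be the pointer
positions, and put $\hat p=q_0$.

A \emph{cell} is a compact plane region bounded by a piecewise smooth Jordan
curve, or a compact convex set with interior points. We use the standard fact
that a Hamiltonian flow of the plane can carry a cell into any cell of larger
area. For \emph{independent probes}, $B$ is a product of cells of areas
$h_1,\dots,h_n$. In Zecca's picture each $h_j$ is $h$ or $H$, up to a numerical
convention.

\section{THE PLANCK CONSTANT OF AN APPARATUS.}

Let $\mathcal B_s=\{b\in\R^{2n}:\pi|b|^2\le s\}$. The \emph{Gromov width} $w(B)$
is the supremum of the $s$ for which a canonical transformation of $\R^{2n}$
carries $\mathcal B_s$ into $B$. It plays the part of Planck's constant.

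\begin{theorem}\label{t1}
Let $K$ be compact and convex, and let the interior of $\Omega$ contain a
translate of $K$. If the apparatus guarantees $K$ on $\Omega$, then
\begin{equation}
\Area K\ \ge\ w(B).
\label{main}
\end{equation}
For independent probes this gives $\Area K\ge\min_jh_j$. Conversely, with
independent probes every compact convex $K$ of area greater than $\min_j h_j$
can be guaranteed on the whole plane.
\end{theorem}

In particular, let the range be $|x|\le X$, $|p|\le Y$. Error bars
$\varepsilon<X$ and $\eta<Y$ obey
\begin{equation}
4\,\varepsilon\,\eta\ \ge\ \min_j h_j ,
\label{heis}
\end{equation}
and Eq.~(\ref{vn}) attains equality when the finest cell is the error rectangle.
The condition on the range cannot be weakened. If $\varepsilon\ge X$, the
constant estimate $\hat x=0$ suffices, and $p$ alone can be measured with any
accuracy.

The proof has two ingredients. The first removes the discontinuities of the
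rule. We state it in a form that will also serve in the next section, and write
$K_\delta$ for the open $\delta$-neighbourhood of $K$.

\begin{lemma}\label{smooth}
Let $E$ be a compact set of initial states, $K$ a compact convex set, and
$\mathcal C$ a convex set of pairs $(M,v)$, with $M$ a $2\times2$ matrix and
$v\in\R^2$. Suppose a rule assigns to each record a pair in $\mathcal C$ such
that $M(q)z-v(q)\in K$ for all $(z,b)\in E$. Then for every $\delta>0$ there is
a smooth rule $\R^{n+1}\to\mathcal C$ such that $M(q)z-v(q)\in K_\delta$ for all
$(z,b)\in E$.
\end{lemma}

\begin{proof}
Fix $q^*\in q(E)$. The states of $E$ with $M(q^*)z-v(q^*)\notin K_\delta$ form a
compact set, and none of them has record $q^*$. Hence the pair assigned to $q^*$
works, with $K_\delta$ in place of $K$, for all records in a neighbourhood of
$q^*$. Outside the compact set $q(E)$ any pair works. Combine these pairs by a
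smooth partition of unity, and use the convexity of $\mathcal C$ and $K_\delta$.
\end{proof}

The second ingredient says that the readings cannot follow the target around a
small loop.

\begin{proposition}\label{wind}
Let $\gamma$ be a smooth Jordan curve in the target plane, enclosing an area
$a<s$. Let $f:\R^{n+1}\to\R^2$ be continuous, with $f(q(z,b))\ne0$ on
$\gamma\times\mathcal B_s$. Then the winding number $m$ of $f(q(z,0))$ about the
origin, as $z$ runs along $\gamma$, is zero.
\end{proposition}

We use one theorem from the literature. The \emph{displacement energy} $e(L)$ of
a compact set $L$ is the infimum of $\int_0^1(\max G_t-\min G_t)\,dt$ over the
compactly supported Hamiltonians $G_t$ whose time-one map moves $L$ off itself.

\medskip
\noindent\textbf{Chekanov's theorem}~\cite{chekanov}. \emph{Let $L$ be a closed
Lagrangian submanifold of a symplectic manifold, and let $J$ be a compatible,
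geometrically bounded almost complex structure. Then the infimum of the
symplectic areas of the nonconstant $J$-holomorphic spheres, and of the
nonconstant $J$-holomorphic discs with boundary on $L$, is at most $e(L)$.}
\medskip

We need it only for the product of a linear K\"ahler space and a compact
K\"ahler manifold, which is geometrically bounded. Combining holomorphic discs
with Stokes' formula is the method of Buhovsky, Entov and
Polterovich~\cite{bep}. Its applications to Lagrangian tetragons and product
tori~\cite{ep,egm} are the closest mathematical precedents of
Proposition~\ref{wind}. To reach the full width $s$ of the ball we use, in place
of a torus, the graph of the Hopf map, a device familiar from the study of
coisotropic submanifolds~\cite{sz}.

\begin{proof}[Proof of Proposition~\ref{wind}]
\emph{Step 1: a Lagrangian submanifold.} Give $\mathbb{CP}^{n-1}$ the
Fubini--Study form $\sigma$ for which a line has area $s$. Its pull-back by the
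Hopf map $b\mapsto[b]$ is the restriction of $\omega$ to the sphere
$\partial\mathcal B_s$. Therefore
\[
\Lambda=\{(b,[b]):b\in\partial\mathcal B_s\}
\]
is Lagrangian in $\R^{2n}\times\mathbb{CP}^{n-1}$ with the form
$\omega\oplus(-\sigma)$. For $n=1$ the second factor is a point. Put
$L=\gamma\times\Lambda$, a closed Lagrangian submanifold of
$\R^{2n+2}\times\mathbb{CP}^{n-1}$. We extend $\Phi$ by the identity on the last
factor, so that $(q,\xi)$ are global canonical coordinates on the first.

\emph{Step 2: the possible areas.} Every sphere has area in $s\mathbb Z$. So does
every disc in $\R^{2n}\times\mathbb{CP}^{n-1}$ with boundary on $\Lambda$. For
$n=1$ this holds because $\Lambda$ is a circle enclosing area $s$. For $n\ge2$,
$\Lambda$ is simply connected, so the disc can be closed to a sphere by a disc in
$\Lambda$, which has zero area. Hence a disc with boundary on $L$ has area
\begin{equation}
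ka+ls,\qquad k,l\in\mathbb Z,
\label{areas}
\end{equation}
where $k$ is the number of turns that its boundary makes along $\gamma$.

\emph{Step 3: a disc that turns.} The region bounded by $\gamma$ can be carried
into a rectangle of area arbitrarily close to $a$, and a translation displaces
this rectangle with energy arbitrarily close to its area. Multiply the
Hamiltonian by a cut-off in $b$, with values in $[0,1]$ and equal to $1$ near
$\mathcal B_s$. This shows that $e(L)\le a<s$.

For $\lambda>0$ define $J_\lambda\partial_{q_i}=\lambda\,\partial_{\xi_i}$ and
$J_\lambda\partial_{\xi_i}=-\lambda^{-1}\partial_{q_i}$. On $\mathbb{CP}^{n-1}$
take the conjugate of the standard complex structure. The resulting structure is
compatible with the symplectic form, and its metric on the first factor is
$\lambda|dq|^2+\lambda^{-1}|d\xi|^2$. Chekanov's theorem gives a nonconstant
holomorphic sphere or disc $u$ with area in $(0,s)$. By Step~2 it is a disc, and
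by Eq.~(\ref{areas}) it has $k\ne0$.

\emph{Step 4: its record is small.} Let $t_1+it_2$ be the coordinate on the
disc, and write $q$ for $q\circ u$. The area of a holomorphic disc equals its
energy, so
\begin{equation}
s>\frac{\lambda}{2}\int\bigl(|\partial_1q|^2+|\partial_2q|^2\bigr)\,dt_1dt_2
\ \ge\ \lambda\int|\partial_1q|\,|\partial_2q|\,dt_1dt_2 .
\label{energy}
\end{equation}

\emph{Step 5: Stokes' formula.} After a uniform approximation on the compact set
$q(\gamma\times\mathcal B_s)$, we may take $f$ smooth. Choose a smooth function
$\chi$ with compact support in $\{f\ne0\}$, equal to $1$ on that set. Then
$\alpha=\chi\,d(\arg f)$ is a smooth, compactly supported one-form on
$\R^{n+1}$. Thus $|d\alpha(v,v')|\le C|v||v'|$, with $C$ independent of
$\lambda$.

Project the boundary of $u$ to the initial variables $(z,b)$. Contracting $b$ to
$0$ deforms this loop, inside $\gamma\times\mathcal B_s$, to $k$ turns of
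$\gamma\times\{0\}$. The winding number of $f\circ q$ along it is therefore
$km$. By Eq.~(\ref{energy}),
\[
2\pi|m|\le2\pi|km|=\Bigl|\oint q^*\alpha\Bigr|=\Bigl|\int q^*d\alpha\Bigr|
\le\frac{Cs}{\lambda}.
\]
Since $\lambda$ is arbitrary, $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Suppose that $\Area K<w(B)$. Absorbing a canonical transformation of the
apparatus in $\Phi$, we may assume $\mathcal B_s\subset B$ for some
$s>\Area K$. Shifting the origin and the estimate, we may assume
$0\in K\subset\operatorname{int}\Omega$. Choose $\delta$ so small that
$K_{2\delta}\subset\Omega$ and $\Area K_{2\delta}<s$. Let $\gamma$ be a smooth
Jordan curve in $K_{2\delta}$ that surrounds the closure of $K_\delta$.

Lemma~\ref{smooth}, with $M$ the identity, gives a smooth $f$ such that
$z-f(q(z,b))\in K_\delta$ on $\gamma\times\mathcal B_s$. For $0\le t\le1$ the
vector $t(z-f)$ lies in $K_\delta$, while $z\in\gamma$ does not. So $z-t(z-f)$
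never vanishes. It deforms $z$ into $f$, and therefore $f$ has winding number
$\pm1$ along $\gamma$. This contradicts Proposition~\ref{wind}, and
Eq.~(\ref{main}) follows.

The ball $\mathcal B_s$ lies in a product of discs of area $s$. If
$s<\min_jh_j$, each disc can be carried into the corresponding cell. Hence
$w(B)\ge\min_jh_j$ for independent probes.

For the converse, first carry the finest cell into $\{(Q,P):(-Q,P)\in K\}$. Then
apply Eq.~(\ref{vn}) and put $\hat z=(Q_f,p_f)$. The error is
$z-\hat z=(-Q,P)\in K$.
\end{proof}

For a continuous rule there is a stronger statement. It needs no convexity, and
it applies to each reported value separately.

\begin{corollary}
Let $\hat z(q)$ be continuous, with bounded error on $\R^2\times B$. For any
$\zeta\in\R^2$, let $U_\zeta$ be the set of target states that can produce the
estimate $\zeta$. Every smooth Jordan curve that surrounds $U_\zeta$ encloses an
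area of at least $w(B)$.
\end{corollary}

\begin{proof}
The function $f=\hat z-\zeta$ does not vanish when $z$ is on or outside the
curve and $b\in B$. Since the error is bounded, $f$ winds once along a very
large circle. It therefore winds once along the curve.
Proposition~\ref{wind} excludes an enclosed area below $w(B)$.
\end{proof}

\section{THE EXACT CONSTANT OF AN ARBITRARY APPARATUS.}

Two questions remain. For a general ready set, $w(B)$ need not be the best
constant. Moreover, the observer might adapt the shape of the error region to
the whole record. Both can be settled when the range is unlimited.

For a compact set $E$ in phase space, let $Z(E)$ be its \emph{cylindrical
capacity}. This is the infimum of the $A$ for which some canonical
transformation confines the first conjugate pair, on $E$, to a disc of area $A$.
Let $D_R$ be a disc of area $R$.

\begin{theorem}\label{t2}
Let $K$ be compact and convex. Suppose that a rule assigns to each record a
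region $\{z:Mz-v\in K\}$, where $M$ is symmetric and positive, $\det M\ge1$, and
$\|M\|\le C$ for a fixed $C$. If this region contains the true state for all
$z\in\R^2$ and $b\in B$, then
\begin{equation}
\Area K\ \ge\ Z(B\times D_R\times D_R)\qquad\text{for every }R .
\label{cyl}
\end{equation}
Consequently, if any number of further probes with cell $D_R$ may be added to
the apparatus, the infimum of the attainable areas is exactly
\begin{equation}
\inf_{j\ge0}\ Z(B\times D_R^{\,j}).
\label{exact}
\end{equation}
\end{theorem}

The regions allowed here have area at most $\Area K$. They include error bars
and error ellipses whose proportions depend on the record. By Gromov's
theorem~\cite{gromov}, the right side of Eq.~(\ref{cyl}) is at least $w(B)$ when
$R\ge w(B)$. Adaptive regions of this kind therefore do not evade
Eq.~(\ref{main}).

\begin{proof}
Shifting $v$, we may assume $0\in K$. We imitate an Einstein--Podolsky--Rosen
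pair. Add a fictitious system $z'=(x',p')$ with symplectic form
$-dx'\wedge dp'$, on which $\Phi$ acts trivially. With $u=z'-z$ and
$y=(z+z')/2$ we have
\[
dx\wedge dp-dx'\wedge dp'=du_2\wedge dy_1+dy_2\wedge du_1 .
\]
The components of $u$ belong to different conjugate pairs. Given $\delta>0$, a
linear canonical map therefore places $D_R\times D_R$ inside
$\{|z'-z|\le\delta/C\}$. On this image $z$ ranges over a compact set $\Omega$.

The admissible matrices $M$ form a convex set, because $\sqrt{\det M}$ is concave
on positive $2\times2$ matrices. Lemma~\ref{smooth}, applied to $\Omega\times B$,
gives smooth admissible $M(q)$ and $v(q)$ with $Mz-v\in K_\delta$. Thus
$Mz'-v\in K_{2\delta}$. Since $0\in K$ and $\det M\ge1$, also
\begin{equation}
z''=\frac{M(q)z'-v(q)}{\sqrt{\det M(q)}}\ \in\ K_{2\delta}.
\label{feed}
\end{equation}

The matrix $M/\sqrt{\det M}$ is the exponential of a traceless matrix that
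depends smoothly on $q$. So $z'\mapsto z''$ is produced by the flow of a
Hamiltonian quadratic in $z'$, followed by that of a Hamiltonian linear in $z'$,
with coefficients depending only on $q$. These flows leave $q$ fixed, act
affinely on $z'$, and change $\xi$ by a quadrature. They are therefore complete.

Composing these maps, we obtain a canonical transformation that confines one
conjugate pair to $K_{2\delta}$ on all of $B\times D_R\times D_R$. Letting
$\delta\to0$ proves Eq.~(\ref{cyl}).

Applied to the ready sets $B\times D_R^{\,j}$, Eq.~(\ref{cyl}) shows that no area
below the value~(\ref{exact}) is attainable. Conversely, let
$\Area K>Z(B\times D_R^{\,j})$. A canonical transformation of the enlarged
apparatus then puts one pair in $\{(Q,P):(-Q,P)\in K\}$, and Eq.~(\ref{vn})
guarantees $K$.
\end{proof}

\section{CERTAINTY OR PROBABILITY?}

The relations above concern errors that are never exceeded. The quantum
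relations for joint measurement and for disturbance concern root-mean-square
errors~\cite{ak,blw}. So does Theurel's classical relation~\cite{theurel}, in
which $\hbar/2$ is replaced by the product $\Delta Q\,\Delta P$ of a thermal
probe. Does Eq.~(\ref{heis}) have a statistical counterpart for all
interactions? It does not.

\begin{theorem}\label{t3}
Let a probe $\beta=(Q,P)$ have any probability law with finite second moments,
independent of the target. The mean square error
\[
\bigl\langle(Q_f-x)^2+(p_f-p)^2\bigr\rangle
\]
can be made arbitrarily small by a smooth Hamiltonian evolution, uniformly

(a) for all target states, if a second probe is available, whatever the joint law
of the two probes (also independent of the target);

(b) for all target states with $|x|\le X$, for any given $X$, with no second
probe.
\end{theorem}

The construction is a Maxwell demon. It notes in which small tile the probe lies
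and moves that tile to the origin. The underlying flexibility of canonical maps
outside sets of small measure goes back to Katok~\cite{katok}. For its analogue
for Poisson brackets see Ref.~\cite{samvelyan}.

\begin{proof}
Fix $\delta>0$, and put $X=0$ in case (a). We write $\langle F;A\rangle$ for the
mean of $F$ times the indicator of the event $A$. Let $W=(-R/2,R/2)^2$. Outside
$W$ we have $(|\beta|+4R)^2\le81|\beta|^2$, so we can choose $R\ge X+1$ with
$\langle(|\beta|+4R)^2;\beta\notin W\rangle<\delta^2$.

Divide $W$ into rectangles of diameter less than $\delta$, using finitely many
lines of probability zero. Shrink these slightly to disjoint closed tiles
$T_1,\dots,T_N\subset W$, with centres $c_k$, in such a way that
\begin{equation}
\bigl\langle(|\beta|+4R)^2;\ \beta\notin\textstyle\bigcup_kT_k\bigr\rangle
<\delta^2 .
\label{bad}
\end{equation}
Let $\kappa(\beta)$ be smooth, with compact support in $W$, and equal to $k$ near
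$T_k$. For $\ell\ge10R$ choose a smooth map $c(y)=(c^Q(y),c^P(y))$ with
$|c|\le R$, $|dc/dy|\le1$, and $c(y)=c_k$ for $|y-k\ell|\le\ell/4$.

Let $(y,p_y)$ be another conjugate pair, which serves as a memory. Apply in
succession, each for unit time, the Hamiltonians
\[
G_1=\ell\,\kappa(\beta)\,p_y,\qquad G_2=c^P(y)\,Q-c^Q(y)\,P .
\]
Both flows are complete. The first adds $\ell\kappa(\beta)$ to $y$ and preserves
$p_y$. It leaves $\beta$ fixed on the tiles and outside $W$, and otherwise keeps
it in $W$. The second preserves $y$ and subtracts $c(y)$ from $\beta$. Call the
resulting probe state $\beta''=(Q'',P'')$. In all cases
\begin{equation}
|\beta''|\le|\beta|+2R,\qquad|\Delta p_y|\le|\beta|+2R .
\label{always}
\end{equation}
If initially $\beta\in T_k$ and $|y|<\ell/4$, then $y$ becomes $y+k\ell$,
$\Delta p_y=0$, and $|\beta''|<\delta$.

(a) Let the memory be the second probe. By dominated convergence we can take
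$\ell$ so large that
$\langle(|\beta|+2R)^2;|y|\ge\ell/4\rangle<\delta^2$. With Eqs.~(\ref{bad})
and~(\ref{always}) this gives $\langle|\beta''|^2\rangle<3\delta^2$. Now apply
the coupling~(\ref{vn}). The error is $Q''$ and the disturbance is $-P''$, for
every target state.

(b) Let the memory be the target itself, $(y,p_y)=(x,p)$, and take $\ell=10R$.
Choose a smooth $g$ with $|g|\le R$, $|g'|\le1$, and $g(y)=y-k\ell$ for
$|y-k\ell|\le X$, $k=1,\dots,N$. After $G_1$ and $G_2$ apply $G_3=g(y)P$. It adds
$g(y)$ to $Q''$ and $-g'(y)P''$ to the momentum.

If $\beta$ began in a tile, the error is $Q''$ and the disturbance is $-P''$.
Otherwise Eq.~(\ref{always}) bounds the error by $|\beta|+4R$ and the disturbance
by $2(|\beta|+2R)$. By Eq.~(\ref{bad}), the mean square error is below
$6\delta^2$.
\end{proof}

In case (b) the target is displaced far in position. This is allowed, since the
relation in question concerns the disturbance of its momentum.

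There is no conflict with Theorem~\ref{t1}. The demon fails when the probe falls
between two tiles. Theorem~\ref{t3} makes such failures as rare as we wish.
Theorem~\ref{t1} shows that no Hamiltonian design can remove them.

\section{CONCLUSIONS}

For guaranteed errors, the view that coarse probes produce an uncertainty
relation in a deterministic world is correct for every Hamiltonian interaction.
The constant is the area of the finest cell. No finite number of probes with
cell $h$, however they are coupled, can guarantee an error region of area below
$h$ on a range that extends beyond that region.

Zecca's question then has a definite answer within this model. One probe with
cell $H$, if it can be coupled freely, lowers the limit from $h$ to exactly $H$
for any target. The two constants do not give two coexisting levels of
measurement uncertainty, since the smaller one prevails. We have not shown that
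such a probe exists. Coupling two \emph{quantum} systems with different Planck
constants is a separate problem, treated by Di\'osi~\cite{diosi}.

For mean errors the same view fails. Two classical Gaussian probes, each with
$\Delta Q\,\Delta P=\hbar/2$, can measure position with arbitrarily small
root-mean-square error and momentum disturbance, uniformly over all target
states. Quantum mechanics forbids this~\cite{blw}. The statistical relation of
Ref.~\cite{theurel} therefore does not extend to all Hamiltonian measurements.
A deterministic account of the quantum relations needs more than coarse probes
and Hamilton's equations: it must also restrict the interactions, or change the
dynamics.

\begin{thebibliography}{99}

\bibitem{zecca} A. Zecca, \emph{Determinism and the gravitational Planck
constant}, arXiv preprint (November 2002).

\bibitem{brs} S. D. Bartlett, T. Rudolph and R. W. Spekkens,
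\emph{Reconstruction of Gaussian quantum mechanics from Liouville mechanics with
an epistemic restriction}, Phys. Rev. A \textbf{86}, 012103 (2012).

\bibitem{fgd} J. Fankhauser, T. Gonda and G. De les Coves, \emph{Epistemic
horizons from deterministic laws: lessons from a nomic toy theory},
arXiv:2406.17581. See also T. Gonda, J. Fankhauser and G. De les Coves,
\emph{The view from within: what can embedded observers (not) learn?},
arXiv:2608.25800.

\bibitem{theurel} D. Theurel, \emph{Incompatible observables in classical
physics: a closer look at measurement in Hamiltonian mechanics},
arXiv:2104.02064. See also \emph{The limits of knowledge in classical physics
resemble the quantum uncertainty relation}, arXiv:2503.23698.

\bibitem{gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. \textbf{82}, 307 (1985). The statement used is
$Z(\mathcal B_s)=s$, in every dimension.

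\bibitem{gosson} M. de Gosson, \emph{The ``symplectic camel principle'' and
semiclassical mechanics}, arXiv:math/0207216. For a link between symplectic
rigidity and the noise of quantum measurements see L. Polterovich,
\emph{Symplectic geometry of quantum noise}, Commun. Math. Phys. \textbf{327},
481 (2014).

\bibitem{chekanov} Yu. V. Chekanov, \emph{Lagrangian intersections, symplectic
energy, and areas of holomorphic curves}, Duke Math. J. \textbf{95}, 213 (1998).

\bibitem{bep} L. Buhovsky, M. Entov and L. Polterovich, \emph{Poisson brackets
and symplectic invariants}, arXiv:1103.3198.

\bibitem{ep} M. Entov and L. Polterovich, \emph{Lagrangian tetragons and
instabilities in Hamiltonian dynamics}, arXiv:1510.01748.

\bibitem{egm} M. Entov, Y. Ganor and C. Membrez, \emph{Lagrangian isotopies and
symplectic function theory}, arXiv:1610.09631.

\bibitem{sz} J. Swoboda and F. Ziltener, \emph{Coisotropic displacement and
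small subsets of a symplectic manifold}, arXiv:1101.0920.

\bibitem{ak} E. Arthurs and J. L. Kelly, \emph{On the simultaneous measurement
of a pair of conjugate observables}, Bell Syst. Tech. J. \textbf{44}, 725 (1965).

\bibitem{blw} P. Busch, P. Lahti and R. F. Werner, \emph{Proof of Heisenberg's
error-disturbance relation}, Phys. Rev. Lett. \textbf{111}, 160405 (2013).

\bibitem{katok} A. B. Katok, \emph{Ergodic perturbations of degenerate
integrable Hamiltonian systems}, Math. USSR Izv. \textbf{7}, 535 (1973).

\bibitem{samvelyan} K. Samvelyan, \emph{Rigidity versus flexibility of the
Poisson bracket with respect to the $L_p$-norm}, arXiv:1610.00675.

\bibitem{diosi} L. Di\'osi, \emph{Quantum dynamics with two Planck constants and
the semiclassical limit}, arXiv:quant-ph/9503023.

\end{thebibliography}
\end{document}
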